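\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eins}{\mathbf 1}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\lopt}{l_{\mathrm{opt}}}
\newcommand{\cL}{\mathsf L}
\newcommand{\cM}{\mathsf M}
\newcommand{\cH}{\mathsf H}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rem}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}

\title{Optimal selection and partitioning with two pivots and arbitrary comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partitioning stage of multi-pivot QuickSort when any two keys may be compared, not only a key with a pivot. The input consists of $n$ distinct keys in uniformly random order, and the cost is the expected number of key comparisons.

If the pivots have to be the keys of prescribed ranks $i<j$, this is the selection problem for two order statistics. We show that its complexity is $n+\min\{i,n-j\}+\frac52(j-i)+o(n)$ on an explicit region of ranks, which contains all ranks proportional to $n$ with $j-i\le n/55$ and $j-i\le\frac12\min\{i,n-j\}$. This extends the theorem of Cunto and Munro on one order statistic. On the same region we determine the cost of sorting the keys of ranks $i,\dots,j$ up to $o(n)$. If the two pivots are given, we show that classification is optimal among all comparison algorithms whenever the middle sublist has probability at most $\frac12$.

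The lower bounds are obtained from side information that preserves independence, together with explicit potential functions.
\end{abstract}

\maketitle

\section{Introduction}

QuickSort \cite{hoare} and its multi-pivot variants repeat a single task: split a list into $K+1$ sublists around $K$ pivots. The usual way to do this is by \emph{classification}, where every comparison is made between a pivot and another key. The best classification strategy was found by Aum\"uller, Dietzfelbinger and Klaue \cite{ad,adk}, see also \cite{adhkp}. Holmgren, Ischebeck, Krenn, Lesny and Neininger \cite{hikln} derived the mean, the variance and a limit law for the resulting \emph{optimal $K$-pivot QuickSort}.

In this line of work, optimality refers to classification strategies only. This leaves open how many comparisons partitioning really needs. In the present paper we answer this question for two pivots, on explicit regions of the parameters, with lower bounds that hold for all comparison algorithms.

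\subsection{Two partitioning problems}

The task of splitting a list around two pivots $p_1<p_2$ comes in two versions.
\begin{enumerate}
\item \emph{Prescribed ranks.} The pivots have to be the keys of ranks $i<j$, and the algorithm has to find them. Any algorithm that finds them also determines the three sublists, so this is the \emph{multiple selection problem} for two ranks.
\item \emph{Given pivots.} The pivots are part of the input, as in dual-pivot QuickSort.
\end{enumerate}
For one pivot the second problem is trivial. The first is solved by the algorithm of Floyd and Rivest \cite{fr}, which needs $n+\min\{i,n-i\}+o(n)$ comparisons on average, and by the matching lower bound of Cunto and Munro \cite{cm}. For several ranks, Kaligosi, Mehlhorn, Munro and Sanders \cite{kmms}, improving on Dobkin and Munro \cite{dm}, reach the information-theoretic bound in expectation up to $\O(n)$. For a fixed number of ranks, however, $\O(n)$ is the order of the whole cost. Pohl \cite{pohl72,pohl75} settled the case of the minimum and the maximum, where the cost is $\frac32n+\O(1)$. To our knowledge, the leading constant has not been determined for any two ranks that correspond to distinct quantiles in $(0,1)$.

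The difficulty is that a comparison of two keys which are not yet classified gives information on both of them. Pohl's algorithm shows that this can save comparisons. A lower bound therefore has to cope with arbitrary partial orders.

\subsection{Highlights of the results}

\begin{itemize}
\item We determine the average-case complexity of selecting two order statistics, up to $o(n)$, when the ranks are not too far apart; see Theorem~\ref{thm:two}. Each key between the two ranks contributes $\frac52$ to the formula. We also determine the cost of sorting the keys between the two ranks, and we obtain a lower bound for any number of ranks; see Theorem~\ref{thm:window}.
\item Both results come from Theorem~\ref{thm:straddle}, a lower bound for the number of comparisons that straddle one of the selected keys. It is valid for all pairs of quantiles.
\item For given pivots, Theorem~\ref{thm:given} shows that no comparison algorithm beats classification if the middle sublist has probability at most $\frac12$. For random pivots this happens with probability $\frac34$. As a consequence, dual-pivot QuickSort needs at least $1.75\,n\ln n-\O(n)$ comparisons on average, however it partitions.
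\end{itemize}
The precise statements are in Section~\ref{sec:results}. Section~\ref{sec:setup} describes the comparisons that a correct algorithm has to make, and Section~\ref{sec:proofs} contains the proofs.

\section{Detailed results}\label{sec:results}

As in \cite{hikln}, the keys are independent and uniformly distributed on $[0,1]$. An algorithm is a decision tree, possibly randomized, that compares keys and is correct on every input. We write $V_n(k_1,\dots,k_K)$ for the least expected number of comparisons needed to find the keys of ranks $k_1<\dots<k_K$ among $n$ keys. We fix $d_0,d_1,d_2>0$ with sum $1$ and consider ranks $i=i(n)$ and $j=j(n)$ with
\begin{equation}\label{eq:ranks}
 i/n\to d_0,\qquad j/n\to d_0+d_1\qquad(n\to\infty).
\end{equation}
Our exact results hold on the region where
\begin{equation}\label{eq:region}
 s\ge e-1\quad\text{and}\quad(1+2s)(1+t)^2\ge e^4(1+s)^2,
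 \qquad s:=\frac{\min\{d_0,d_2\}}{d_1},\quad t:=\frac{\max\{d_0,d_2\}}{d_1}.
\end{equation}
This condition is satisfied whenever $d_1\le\frac1{55}$ and $d_1\le\frac12\min\{d_0,d_2\}$, see Lemma~\ref{lem:psi}.

\begin{thm}\label{thm:two}
Assume \eqref{eq:ranks} and \eqref{eq:region}. Then
\[
 V_n(i,j)=n+\min\{i,n-j\}+\tfrac52(j-i)+o(n)\qquad(n\to\infty).
\]
\end{thm}

For example, finding the 76th and the 84th percentile takes $1.36\,n+o(n)$ comparisons on average. The same method applies to more ranks.

\begin{thm}\label{thm:window}
Assume \eqref{eq:ranks} and \eqref{eq:region}. Uniformly in $K\ge2$ and in the ranks $i=k_1<\dots<k_K=j$, we have
\begin{equation}\label{eq:reduction}
 V_n(k_1,\dots,k_K)\ge n+\min\{i,n-j\}+(j-i)+V_{j-i+1}(k_1-i+1,\dots,k_K-i+1)-o(n).
\end{equation}
For sorting all keys of ranks $i,\dots,j$ we have
\[
 V_n(i,i+1,\dots,j)=n+\min\{i,n-j\}+(j-i)+\log_2\bigl((j-i)!\bigr)+o(n).
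\]
\end{thm}

Let $p_1$ and $p_2$ be the keys of ranks $i$ and $j$. A comparison of two keys $x<y$ \emph{straddles} if $x<p_1<y$ or $x<p_2<y$. We define a symmetric continuous function $\psi$ on $[0,\infty)^2$ by
\begin{equation}\label{eq:psi}
 \psi(s,t):=s+\min\Bigl\{2,\ 1+\ln(1+s),\ \tfrac12\ln(1+2s)+\ln\frac{1+t}{1+s}\Bigr\}\qquad(0\le s\le t).
\end{equation}
Condition \eqref{eq:region} says that the minimum in \eqref{eq:psi} equals $2$.

\begin{thm}\label{thm:straddle}
Assume \eqref{eq:ranks}. Every algorithm that finds the keys of ranks $i$ and $j$ makes, on average, at least
\[
 d_1\,\psi(d_0/d_1,d_2/d_1)\,n-o(n)
\]
straddling comparisons, where the error term does not depend on the algorithm. Under \eqref{eq:region} this bound equals $\min\{i,n-j\}+2(j-i)-o(n)$.
\end{thm}

\begin{rem}
We do not determine $V_n(i,j)$ for all ranks; in particular, the case of the two tertiles remains open. The constant $\frac1{55}$ comes from our method, and we do not expect it to be sharp. Some restriction is necessary, though. Bracket each of $p_1,p_2$ by two sample keys. A key below the lowest bracket can be placed with one comparison and every other key with at most three. This gives $n+2(n-i)+o(n)$ comparisons, which is less than the formula in Theorem~\ref{thm:two} if $d_1>2d_2$.
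\end{rem}

We now turn to given pivots $p_1<p_2$, with spacings $D=(D_0,D_1,D_2):=(p_1,p_2-p_1,1-p_2)$. The best classification tree needs
\[
 \lopt(D)=1+D_1+\min\{D_0,D_2\}
\]
comparisons per key. By \cite{hikln}, the optimal strategy attains this cost for random pivots up to a total of $\O((\log n)^2)$, without knowing $D$.

\begin{thm}\label{thm:given}
Fix $p_1<p_2$ in $[0,1]$. Every algorithm that partitions $n$ further keys around $p_1$ and $p_2$ makes, on average, at least
\[
 n\bigl(1+\min\{D_1,\tfrac12\}+\min\{D_0,D_2\}\bigr)
\]
comparisons, even if it knows $D$. For $D_1\le\frac12$ this bound equals $n\,\lopt(D)$ and is attained.
\end{thm}

\begin{rem}
The bound $\frac12$ cannot be raised beyond $1/\sqrt3\approx0.577$. Following \cite{pohl72}, order the keys in pairs $x<y$. Compare $x$ with $p_1$ and $y$ with $p_2$, and make a fourth comparison if necessary. This costs $3+D_0^2+D_2^2+2D_1(D_0+D_2)$ per pair. For $D_0=D_2$ this is less than $2\lopt(D)$ exactly if $D_1>1/\sqrt3$.
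\end{rem}

\begin{cor}\label{cor:quick}
Consider a dual-pivot QuickSort that takes two random keys as pivots, partitions by an arbitrary comparison algorithm, and then starts afresh on each sublist, arranged in uniformly random order. Its number $X_n$ of key comparisons satisfies $\E[X_n]\ge\frac74\,n\ln n-\O(n)$.
\end{cor}

For comparison, the best classification strategy gives $\frac95\,n\ln n+\O(n)$, see \cite{ad}.

\section{Certificates and probabilistic set-up}\label{sec:setup}

For lower bounds we may fix the coin flips of the algorithm and assume that no comparison is repeated. The number of steps is then $\O(n^2)$. We write $S_0,S_1,S_2$ for the sets of keys below $p_1$, between the pivots and above $p_2$.

We use the classical bookkeeping of useful comparisons \cite{bfprt,pohl72,cm}. A key of $S_0$ receives its \emph{mark} when it is the smaller key in a comparison with a key of $S_0\cup\{p_1\}$. A key of $S_2$ receives its mark when it is the larger key in a comparison with a key of $S_2\cup\{p_2\}$. A key of $S_1$ has two marks to collect. It receives the \emph{upper} one as the smaller key in a comparison with a key of $S_1\cup\{p_2\}$, and the \emph{lower} one as the larger key in a comparison with a key of $S_1\cup\{p_1\}$.

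In both of our problems, every key other than the pivots has all its marks when the algorithm stops. Indeed, if $x\in S_0$ had no mark, we could move $x$ to just above $p_1$. No comparison would change its outcome, but the output would be wrong. The other cases are analogous.

We give a key that needs two marks the \emph{value} $\frac32$, $1$ or $0$, according to whether it misses two, one or none of them.

\begin{lem}\label{lem:marks}
Consider independent, uniformly distributed keys in an interval, conditioned on the outcomes of some comparisons among them. Suppose that each such comparison gives an upper mark to the smaller key and a lower mark to the larger key; further marks may be present. Then one more comparison decreases the sum of the values by at most $1$ in expectation. In particular, $V_m(1,m)\ge\frac32m-2$ for $m\ge2$.
\end{lem}

\begin{proof}
Suppose that $x$ misses its upper mark and $y$ misses its lower mark. Exchanging the values of $x$ and $y$ maps the admissible orders with $x<y$ injectively to admissible orders with $x>y$. Hence $\Prob(x<y)\le\frac12$.

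If both compared keys miss two marks, or both miss the same single mark, the decrease is $1$. If they miss different single marks, the expected decrease is at most $2\cdot\frac12$. If one misses two marks and the other one mark, it is at most $\frac12+\frac12$. If one of the keys misses no mark, the decrease is at most $1$.

An algorithm for the minimum and the maximum of $m$ keys takes the sum of the values from $\frac32m$ to $2$, which gives the last claim; see also \cite{pohl75}.
\end{proof}

In the proofs we condition on more than the algorithm has learned. The \emph{history} consists of the outcomes so far and of side information, which we choose so that the conditional law of the keys remains simple. The next comparison of the algorithm is a function of the history.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:psi} collects properties of $\psi$, and Section~\ref{sec:straddle} uses them to prove Theorem~\ref{thm:straddle}. Counting straddling comparisons, and ordering the keys by their distance from the target, go back to Cunto and Munro \cite{cm}. The new ingredient is the potential built from $\psi$. Theorems~\ref{thm:two} and~\ref{thm:window} follow in Section~\ref{sec:selection}. Theorem~\ref{thm:given} needs a different potential, on blocks of up to three keys, and is proved in Section~\ref{sec:given}.

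\subsection{The function $\psi$}\label{sec:psi}

\begin{lem}\label{lem:psi}
The function $\psi$ is locally Lipschitz and has the following properties.
\begin{enumerate}
\item[(a)] $0\le\psi(s,t)\le s+t$ for all $s,t\ge0$.
\item[(b)] $\psi(0,t)\le\psi(s,t)\le1+t+\psi(0,t)$ for all $s,t\ge0$.
\item[(c)] $\frac{\mathrm d}{\mathrm ds}\psi(s,s)\le1+\frac1{1+2s}$ for almost all $s$. For fixed $s$, $\frac{\partial}{\partial t}\psi(s,t)\le\frac1{1+t}$ for almost all $t>s$.
\item[(d)] $\psi(s,t)=s+2$ if $2\le s\le t$ and $1+s+t\ge55$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g(s,t)$ denote the third term of the minimum in \eqref{eq:psi}. For $s\le t$ we have $0\le g(s,t)\le s+(t-s)$, which gives (a).

Next, $\psi(0,t)=\min\{1,\ln(1+t)\}$. With $m=\min\{s,t\}$, the first two terms of the minimum give
\[
 \psi(s,t)\le m+1+\psi(0,m)\le t+1+\psi(0,t).
\]
If $s\ge t$, then $\psi(s,t)\ge t\ge\psi(0,t)$. If $s<t$, then $s+g(s,t)\ge\ln(1+t)$, and the other two terms are at least $1$. This proves (b).

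Since $\frac12\ln(1+2s)\le\ln(1+s)$, we have $\psi(s,s)=s+\min\{2,\frac12\ln(1+2s)\}$, and (c) follows.

Finally, $g$ decreases in $s$ and increases in $t$. In the situation of (d) we therefore have
\[
 g(s,t)\ge g\bigl(\tfrac{s+t}2,\tfrac{s+t}2\bigr)=\tfrac12\ln(1+s+t)\ge\tfrac12\ln55>2,
\]
and also $1+\ln(1+s)\ge1+\ln3>2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:straddle}}\label{sec:straddle}

Fix a small $\eta>0$ and define the strips
\[
 A_1:=[d_0-\eta,\,d_0+\eta],\qquad A_2:=[d_0+d_1-\eta,\,d_0+d_1+\eta].
\]
The rest of $[0,1]$ consists of three intervals $\cL,\cM,\cH$, from left to right, and $\cM$ has length $\mu:=d_1-2\eta$. The event $\Gamma:=\{p_1\in A_1,\ p_2\in A_2\}$ fails with probability exponentially small in $n$.

The \emph{depth} of a point of $\cL\cup\cH$ is its distance from the adjacent strip, divided by $\mu$. Points of $\cM$ have depth $0$. For $u=(s,t)$, let $J(u)$ consist of $\cM$, the points of $\cL$ of depth at most $s$, and the points of $\cH$ of depth at most $t$. This set has measure $\mu|u|$, where $|u|:=1+s+t$.

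\paragraph{The potential}
We maintain the following property. Each key is either \emph{exposed}, which means that its value is part of the history, or \emph{open} with a \emph{type} $u$. Given the history, the open keys are independent, and a key of type $u$ is uniformly distributed on $J(u)$.

At the start we expose the keys in the strips. All other keys are open of type $u_0:=((d_0-\eta)/\mu,(d_2-\eta)/\mu)$. An open key of type $u$ has \emph{weight} $\psi(u)/|u|\in[0,1]$, and an exposed key has weight $0$. Let $W_k$ be the total weight after $k$ comparisons. Then
\begin{equation}\label{eq:w0}
 \E[W_0]=n\mu\,\psi(u_0).
\end{equation}

We call a comparison \emph{charged} in each of the following cases.
\begin{itemize}
\item Its keys lie in different ones of the intervals $\cL,\cM,\cH$.
\item It compares $y\in A_1$ with a key $x$, where $x\in\cH$, or $x\in\cM$ and $y$ has rank less than $i$, or $x\in\cL$ and $y$ has rank greater than $i$.
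\item It compares $y\in A_2$ with a key $x$, where $x\in\cL$, or $x\in\cM$ and $y$ has rank greater than $j$, or $x\in\cH$ and $y$ has rank less than $j$.
\end{itemize}
On $\Gamma$, every charged comparison straddles. We show that the side information can be chosen such that
\begin{equation}\label{eq:step}
 \Prob(\text{comparison $k+1$ is charged}\mid\text{history})\ge\E[W_k-W_{k+1}\mid\text{history}].
\end{equation}
If both keys are exposed, nothing changes. So let $x$ be open of type $u=(s,t)$, and let $y$ be the other key. All probabilities below are conditional on the history. By symmetry, four cases remain.

\paragraph{Case 1: $y$ is exposed and lies in $\cL$}
Let $\delta$ be the depth of $y$. If $\delta\ge s$, the outcome is known and nothing changes. Otherwise we expose $x$ if $x<y$, and give $x$ the type $(\delta,t)$ if $x>y$. The expected new weight of $x$ is $\psi(\delta,t)/|u|$, and the comparison is charged with probability $(1+t)/|u|$. By Lemma~\ref{lem:psi}(b),
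\[
 \psi(s,t)\le1+t+\psi(0,t)\le1+t+\psi(\delta,t),
\]
which is \eqref{eq:step}.

\paragraph{Case 2: $y$ is exposed and lies in $\cM$}
We expose $x$. The comparison is charged with probability $(s+t)/|u|$, so \eqref{eq:step} follows from Lemma~\ref{lem:psi}(a).

\paragraph{Case 3: $y$ lies in $A_1$}
We expose $x$ if $x\in\cL$, and give it the type $(0,t)$ otherwise. Let $N$ be the rank of $y$ among the keys other than $x$. Given the history, $N$ is independent of $x$. The rank of $y$ among all keys is $N+1$ if $x\in\cL$, and $N$ otherwise. Hence the comparison is charged exactly if $x\in\cH$, or $x\in\cM$ and $N<i$, or $x\in\cL$ and $N\ge i$. With $\theta:=\Prob(N<i)$, this has probability
\[
 \frac{t+\theta+(1-\theta)s}{|u|}\ge\frac{\min\{1+t,\,s+t\}}{|u|}.
\]
By Lemma~\ref{lem:psi}(a) and (b), the numerator on the right is at least $\psi(s,t)-\psi(0,t)$. This is \eqref{eq:step}.

\paragraph{Case 4: $y$ is open of type $v=(s',t')$}
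If both keys lie in $\cM$, we expose both. Otherwise we expose the deeper key, which determines the outcome. If its depth is $\delta$, the other key is then uniformly distributed on the part of its set with depth at most $\delta$. Its new type is
\[
 u_\delta:=(\min\{s,\delta\},\min\{t,\delta\})\quad\text{or}\quad v_\delta:=(\min\{s',\delta\},\min\{t',\delta\}),
\]
respectively. The expected new weight of $x$ is
\begin{equation}\label{eq:retained}
 \frac1{|u||v|}\int_0^\infty\psi(u_\delta)\,\frac{\mathrm d|v_\delta|}{\mathrm d\delta}\,\mathrm d\delta .
\end{equation}
The probability that $x$ is the deeper key and the comparison is charged is
\begin{equation}\label{eq:paid}
 \frac1{|u||v|}\int_0^\infty\kappa(\delta)\,\mathrm d\delta,\qquad
 \kappa(\delta):=\eins_{\{\delta<s\}}\bigl(1+\min\{t',\delta\}\bigr)+\eins_{\{\delta<t\}}\bigl(1+\min\{s',\delta\}\bigr).
\end{equation}
We claim that, for almost all $\delta$,
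\begin{equation}\label{eq:local}
 |v_\delta|\,\frac{\mathrm d}{\mathrm d\delta}\psi(u_\delta)\le\kappa(\delta).
\end{equation}
By symmetry we may assume $s\le t$. For $\delta<s$ we have $\kappa(\delta)=|v_\delta|+1$ and $|v_\delta|\le1+2\delta$, so \eqref{eq:local} follows from the first part of Lemma~\ref{lem:psi}(c). For $s<\delta<t$ we have $\kappa(\delta)=1+\min\{s',\delta\}$ and $|v_\delta|\le\kappa(\delta)+\delta\le(1+\delta)\kappa(\delta)$, so it follows from the second part. For $\delta>t$ both sides vanish.

Since $\psi(0,0)=0$, the product rule and \eqref{eq:local} give
\[
 \psi(u)|v|=\int_0^\infty\frac{\mathrm d}{\mathrm d\delta}\bigl(\psi(u_\delta)|v_\delta|\bigr)\,\mathrm d\delta
 \le\int_0^\infty\kappa(\delta)\,\mathrm d\delta+\int_0^\infty\psi(u_\delta)\,\frac{\mathrm d|v_\delta|}{\mathrm d\delta}\,\mathrm d\delta .
\]
Thus the old weight of $x$ is at most the sum of \eqref{eq:retained} and \eqref{eq:paid}. Adding the corresponding inequality for $y$ gives \eqref{eq:step}.

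\paragraph{Termination}
When the algorithm stops, the two keys that it outputs are determined by the history. On $\Gamma$ they are exposed keys in $A_1$ and $A_2$. If an open key of a type other than $(0,0)$ remained, the rank of one of these two keys would not be constant given the history. The output would then be wrong with positive conditional probability. Hence the final weight is $0$ almost surely on $\Gamma$, and it is always at most $n$.

We sum \eqref{eq:step} over all steps and use \eqref{eq:w0}. The expected number of straddling comparisons is at least
\[
 n\mu\,\psi(u_0)-\O(n^2)\,\Prob(\Gamma^c)=n\mu\,\psi(u_0)-o(1).
\]
As $\eta\to0$ we have $\mu\psi(u_0)\to d_1\psi(d_0/d_1,d_2/d_1)$. Under \eqref{eq:region} this limit is $\min\{d_0,d_2\}+2d_1$. \qed

\subsection{Proofs of Theorems~\ref{thm:two} and~\ref{thm:window}}\label{sec:selection}

\paragraph{Lower bounds}
Consider an algorithm for the ranks $i=k_1<\dots<k_K=j$, and call the keys in $[p_1,p_2]$ the \emph{window}. The following three kinds of comparisons are disjoint.

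First, the keys of $S_0\cup S_2$ need their marks, which takes $(i-1)+(n-j)$ comparisons. Second, by Theorem~\ref{thm:straddle}, there are on average at least $\min\{i,n-j\}+2(j-i)-o(n)$ straddling comparisons.

Third, there are the comparisons within the window. Condition on all keys outside the window, including their positions in the list. The keys in the window are then in uniformly random order, and the outcomes of all other comparisons do not depend on this order. The algorithm thus induces an algorithm for the ranks $k_1-i+1,\dots,k_K-i+1$ among $j-i+1$ keys.

Adding the three contributions gives \eqref{eq:reduction}. The lower bound in Theorem~\ref{thm:two} now follows from Lemma~\ref{lem:marks}. The lower bound for sorting the window follows from $V_m(1,2,\dots,m)\ge\log_2(m!)$.

\paragraph{Upper bounds}
We combine the sampling of Floyd and Rivest \cite{fr} with the pairing of Pohl \cite{pohl72}. By symmetry let $d_2\le d_0$. Sort a sample of $\sigma:=\lceil n^{3/4}\rceil$ keys. Let $a$ and $b$ be the sample keys of ranks $\lfloor\sigma i/n-\sigma^{2/3}\rfloor$ and $\lceil\sigma j/n+\sigma^{2/3}\rceil$ within the sample. By Hoeffding's inequality, the following holds with probability $1-\O(n^{-2})$: we have $a<p_1$ and $p_2<b$, and each of the intervals $(a,p_1)$ and $(p_2,b)$ contains $\O(n^{3/4})$ keys. If this fails, which the algorithm sees from the counts below, we sort all keys. This contributes $o(1)$ to the expectation.

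Compare each remaining key with $a$, and each key larger than $a$ also with $b$. This takes $n+(n-i)+o(n)$ comparisons. It yields the ranks of $a$ and $b$, and the set $Z$ of the $j-i+\O(n^{3/4})$ keys between them. The pivots are among the $\O(n^{3/4})$ smallest and largest keys of $Z$, and their ranks in $Z$ are known.

For Theorem~\ref{thm:two}, play a knock-out tournament for the minimum of $Z$ and one for its maximum, with a common first round. This takes $\frac32|Z|+\O(1)$ comparisons. Each further smallest or largest key is found by replaying $\O(\log n)$ matches. The total is
\[
 2n-i+\tfrac32(j-i)+o(n)=n+(n-j)+\tfrac52(j-i)+o(n).
\]
For Theorem~\ref{thm:window} we sort $Z$ instead. By the theorem of Sergeev \cite{sergeev}, any $m$ keys can be sorted with $\log_2(m!)+o(m)$ comparisons. Since $\log_2(|Z|!)=\log_2((j-i)!)+o(n)$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:given}}\label{sec:given}

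We now say that a key has \emph{class} $\cL$, $\cM$ or $\cH$ if it belongs to $S_0$, $S_1$ or $S_2$, respectively. The classes $\cL$ and $\cH$ are the \emph{outer} classes.

We generate each key from its class and an independent \emph{depth} $\delta$, uniformly distributed on $[0,1]$. A key of class $\cL$ equals $p_1-\delta D_0$, and a key of class $\cH$ equals $p_2+\delta D_2$. A key of class $\cM$ is placed uniformly in $(p_1,p_2)$, independently of $\delta$. All depths are included in the initial history; this leaves the classes independent with law $D$. If the deeper of two compared keys has an outer class, this class determines the outcome. If it has class $\cM$, the outcome is determined by the class of the other key, unless that class is $\cM$ as well.

All further side information will depend only on the classes, the outcomes and independent coin flips. Given the history and all classes, the keys of class $\cM$ are therefore distributed as in Lemma~\ref{lem:marks}.

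\paragraph{Losses}
Give an outer key the value $1$ while it misses its mark and the value $0$ afterwards. Keys of class $\cM$ have the values from Section~\ref{sec:setup}. The total value has expectation $n(1+D_1/2)$ at the start and is $0$ at the end. The \emph{loss} of a comparison is $1$ minus the decrease of the total value. Hence
\begin{equation}\label{eq:losses}
 \E[\text{number of comparisons}]=n(1+D_1/2)+\E[\text{sum of the losses}].
\end{equation}
Condition on the history and all classes. A comparison of two non-pivot keys has loss $1$ if their classes differ. Otherwise its expected loss is nonnegative, by Lemma~\ref{lem:marks} for class $\cM$ and trivially for the outer classes. A comparison with a pivot has loss $1$ if it gives no new mark, loss $\frac12$ if it gives a key of class $\cM$ its first mark, and loss $0$ otherwise.

\paragraph{Blocks}
A key is \emph{known} if its class is part of the history. We keep the other keys grouped into \emph{blocks} of the kinds in Table~\ref{tab:blocks} and their mirror images, in which $\cL$ and $\cH$ are exchanged and the order is reversed. We maintain the following properties.
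\begin{enumerate}
\item[(i)] Given the history, the class words of different blocks are independent, with the laws in the table.
\item[(ii)] The keys of a block form the indicated chain, and neighbours in the chain have been compared. The key $x$ is less deep than the other keys of its block.
\item[(iii)] Apart from this, a key in a block has been compared only with known outer keys. The one exception is the key $x$ of a block $Q$, which has also been compared with $p_2$.
\end{enumerate}
By (iii), the conditional probability of an outcome, given the history and all classes, depends only on the classes in the blocks of the compared keys. So a comparison gives no information on other blocks.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c c l c l}
block & keys & class words and relative frequencies & weight & $(\ell,m,h;\lambda)$\\ \hline
$F$ & one & $\cL$:1, $\cM$:2, $\cH$:1 & $\frac12$ & $(\frac14,\frac12,\frac14;\frac12)$\\
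$E$ & one & $\cL$:1, $\cH$:1 & $\frac12$ & $(\frac12,0,\frac12;\frac12)$\\
$G$ & one & $\cL$:1, $\cM$:1 & $\frac14$ & $(\frac12,\frac12,0;\frac14)$\\
$P$ & $z<x$ & $\cL\cL$:1, $\cL\cM$:2, $\cL\cH$:1, $\cM\cM$:2, $\cM\cH$:2 & $\frac38$ & $z$: $(\frac12,\frac12,0;\frac18)$\\
 & & & & $x$: $(\frac18,\frac12,\frac38;\frac5{16})$\\
$Q$ & $z<x$ & $\cL\cL$:1, $\cL\cM$:2, $\cM\cM$:2 & $\frac1{10}$ & $z$: $(\frac35,\frac25,0;\frac1{10})$\\
 & & & & $x$: $(\frac15,\frac45,0;\frac1{10})$\\
$T$ & $z<x<y$ & $\cL\cL\cM$:3, $\cL\cM\cM$:3, $\cM\cM\cM$:4, & $\frac3{16}$ & $z$: $(\frac38,\frac58,0;\frac3{16})$\\
 & & $\cM\cM\cH$:3, $\cM\cH\cH$:3 & & $x$: $(\frac3{16},\frac58,\frac3{16};\frac3{16})$\\
 & & & & $y$: $(0,\frac58,\frac38;\frac3{16})$
\end{tabular}
\caption{The blocks. For each key, $\ell,m,h$ are the probabilities of the classes $\cL,\cM,\cH$, and $\lambda$ is the expected decrease of the weight when the key is disclosed. Known keys have weight $0$ and $\lambda=0$.\label{tab:blocks}}
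\end{table}

To \emph{disclose} a key means to add the classes of all keys of its block to the history. There are two exceptions, both for a block $P$.
\begin{itemize}
\item If $z$ is disclosed and has class $\cL$, then $x$ remains as a block $F$. Thus $\lambda_z=\frac38-\frac12\cdot\frac12=\frac18$.
\item If $x$ is disclosed and has class $\cH$, then $z$ has the law $(\frac13,\frac23,0)$. If $z$ has class $\cM$, we announce this with probability $\frac12$. Otherwise $z$ remains as a block $G$. The remaining weight is $\frac23\cdot\frac14=\frac16$ on average, so $\lambda_x=\frac38-\frac38\cdot\frac16=\frac5{16}$.
\end{itemize}
In both exceptions the disclosed key is outer, so (iii) is preserved.

We show that, for every comparison, the side information can be chosen such that
\begin{equation}\label{eq:blockstep}
 \text{expected loss}\ \ge\ \text{expected decrease of the total weight},
\end{equation}
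both given the history. A comparison within a block has a known outcome and changes no weight.

\paragraph{Comparisons with a pivot}
Except in one case we disclose the key, which determines the outcome. We need an expected loss of at least $\lambda$.
\begin{itemize}
\item For $F$, $E$ and $G$ the expected loss is $h+m/2$ with $p_1$ and $\ell+m/2$ with $p_2$. Both are at least $\lambda$.
\item For the key $z$ of $P$, $Q$ or $T$ and the pivot $p_2$, it is at least $\ell\ge\lambda$.
\item For the key $z$ and the pivot $p_1$, the word $\cM\cH$ of $P$ contributes $\frac14\cdot\frac12=\frac18$. In the words $\cL\cL$ of $Q$ and $\cL\cL\cM$ of $T$ the key $z$ already has its mark, which contributes $\frac15$ and $\frac3{16}$, respectively. The key $y$ of $T$ is symmetric to its key $z$.
\item For the key $x$ of $T$ the expected loss is at least $\min\{\ell,h\}=\frac3{16}$. For the key $x$ of $Q$ it is at least $\ell=\frac15$ with $p_2$. With $p_1$ it is at least $\frac25$, since $x$ has its lower mark in the word $\cM\cM$. For the key $x$ of $P$ and the pivot $p_1$ it is at least $h=\frac38$.
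\end{itemize}
The remaining case is the key $x$ of $P$ and the pivot $p_2$. The words $\cL\cL$ and $\cL\cM$ give an expected loss of $\frac18+\frac14\cdot\frac12=\frac14$. If $x>p_2$, we proceed as in the disclosure of $x$. If $x<p_2$, the block becomes a block $Q$. The expected new weight is $\frac38\cdot\frac16+\frac58\cdot\frac1{10}=\frac18$. As $\frac14+\frac18=\frac38$, we obtain \eqref{eq:blockstep}.

\paragraph{Comparisons of two other keys}
Let the deeper key have the parameters $(\ell,m,h;\lambda)$ and the other key $(\ell',m',h';\lambda')$. The expected loss is at least
\[
 \Delta:=1-\ell\ell'-mm'-hh'.
\]
Our general rule is to disclose the deeper key and, if its class is $\cM$, also the other key. After that, either the outcome is determined, or both keys have class $\cM$ and all keys of their blocks are known. The weight decreases by $\lambda+m\lambda'$ in expectation, so we need $\Delta\ge\lambda+m\lambda'$.

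Call the key of $F$ and the key $x$ of $P$ \emph{special}. Table~\ref{tab:blocks} shows that
\begin{align*}
 \lambda&\le1-m\quad\text{and}\quad\lambda\le\min\{\ell,h\}+m/2&&\text{for all keys},\\
 \lambda&\le\tfrac58(1-m)&&\text{for all keys except that of $F$},\\
 \lambda&\le\tfrac12(1-m)&&\text{for all keys that are not special}.
\end{align*}
If the less deep key is not special, then
\[
 \Delta\ge m'(1-m)+(1-m')\bigl(m+\min\{\ell,h\}\bigr)\ge\lambda+m\,\frac{1-m'}2\ge\lambda+m\lambda'.
\]
If it is special, then $m'=\frac12$, $\ell',h'\le\frac38$ and $\lambda'\le\frac12$. Unless the deeper key is a block $F$, we get
\[
 \Delta\ge1-\tfrac12m-\tfrac38(1-m)=\tfrac58(1-m)+\tfrac12m\ge\lambda+m\lambda'.
\]
Two cases remain, and for these we do not use the general rule. In both of them $\Delta=\frac58$.

\emph{Both keys are blocks $F$.} We give no side information. Depending on the outcome, the two keys form a block $P$ or its mirror image. The weight decreases by $1-\frac38=\frac58$, as required.

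\emph{A block $F$, with key $y$, is compared with the less deep key $x$ of a block $P$.} The old weight is $\frac78$, so we need an expected new weight of $\frac14$. We list the class words of $(z,x,y)$ with their probabilities, in units of $\frac1{96}$. If $x$ and $y$ have class $\cM$, then by (iii) the outcome $y>x$ has probability $\frac12$ if $z$ has class $\cL$, and $\frac13$ if $z$ has class $\cM$. This gives
\[
\begin{array}{l|cccccccccc}
y<x&\cL\cL\cL&\cL\cM\cL&\cL\cH\cL&\cM\cM\cL&\cM\cH\cL&\cL\cH\cM&\cM\cH\cM&\cL\cM\cM&\cM\cM\cM\\
&3&6&3&6&6&6&12&6&8\\ \hline
y>x&\cL\cL\cH&\cL\cM\cH&\cL\cH\cH&\cM\cM\cH&\cM\cH\cH&\cL\cL\cM&\cL\cM\cM&\cM\cM\cM\\
&3&6&3&6&6&6&6&4
\end{array}
\]
If $y<x$, we follow the general rule. The block $P$ survives with mass $24$, and the words $\cL\cH\cM$ and $\cM\cH\cM$, of mass $18$, leave the weight $\frac16$ on average. The contribution is $24\cdot\frac38+18\cdot\frac16=12$.

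If $y>x$, we write the second row as a sum of three measures. We announce one of them at random, with probability proportional to its mass at the true word.
\begin{itemize}
\item The words $\cL\cL\cH,\cL\cM\cH,\cL\cH\cH,\cM\cM\cH,\cM\cH\cH$ with masses $\frac32,3,\frac32,3,3$. Here $y$ is known to have class $\cH$, and $(z,x)$ is a block $P$.
\item The words $\cL\cL\cH,\cL\cM\cH,\cL\cH\cH,\cL\cL\cM,\cL\cM\cM$ with masses $\frac32,3,\frac32,3,3$. Here $z$ is known to have class $\cL$, and $(x,y)$ is the mirror image of a block $P$.
\item The words $\cL\cL\cM,\cL\cM\cM,\cM\cM\cM,\cM\cM\cH,\cM\cH\cH$ with masses $3,3,4,3,3$. This is a block $T$.
\end{itemize}
Properties (i)--(iii) hold in each case, and the contribution is $24\cdot\frac38+16\cdot\frac3{16}=12$. The expected new weight is $\frac{24}{96}=\frac14$, which completes the proof of \eqref{eq:blockstep}.

\paragraph{The initial blocks}
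No block can remain when the algorithm stops, since its output determines all classes. By \eqref{eq:blockstep}, the expected sum of the losses is at least the expected initial weight. To create the initial blocks, we write $D$ as a mixture of the laws of $F$, $E$, $G$ and of known keys, and we announce the component of each key. By symmetry let $D_0\ge D_2$.

If $D_1\le\frac12$, put $f:=\min\{2D_1,4D_2\}$. We use $F$, $G$ and $E$ with probabilities $f$, $2D_1-f$ and $2D_2-f/2$. The remaining probability, which is $D_0-D_2$ or $1-2D_1$, goes to known keys of class $\cL$. The expected weight per key is
\[
 \tfrac12f+\tfrac14(2D_1-f)+\tfrac12(2D_2-f/2)=D_2+D_1/2.
\]
If $D_1>\frac12$, we use $F$, $G$ and known keys of class $\cM$ with probabilities $4D_2$, $2(D_0-D_2)$ and $2D_1-1$. The expected weight per key is then $D_2+(1-D_1)/2$. Inserting these values in \eqref{eq:losses} proves the lower bound. For $D_1\le\frac12$ it is attained by comparing each key first with the pivot adjacent to the larger of $D_0$ and $D_2$. \qed

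\subsection{Proof of Corollary~\ref{cor:quick}}

For two random pivots, $D$ is uniformly distributed on the simplex. We have $\E[\lopt(D)]=\frac32$ and
\[
 \E\bigl[\max\{D_1-\tfrac12,0\}\bigr]=\int_{1/2}^1(1-x)^2\,\mathrm dx=\tfrac1{24}.
\]
Given the pivots, the other keys are independent and uniformly distributed. By Theorem~\ref{thm:given}, partitioning a list of length $n$ therefore costs at least $\frac{35}{24}(n-2)$ comparisons on average.

The solution of the dual-pivot recurrence for $\E[X_n]$ is monotone in the partitioning cost. A partitioning cost of $cn+\O(1)$ gives the solution $\frac65\,c\,n\ln n+\O(n)$, see \cite[Section~2]{ad}. Since $\frac65\cdot\frac{35}{24}=\frac74$, the claim follows. \qed

\end{document}
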